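\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\afnz}[1]{\mathbb{A}^{#1}\setminus\{0\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DMt}{\widetilde{\mathrm{DM}}}
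\newcommand{\Mt}{\widetilde{\mathrm{M}}}
\newcommand{\ME}{\mathrm{M}_E}
\newcommand{\HH}{\mathrm{H}_{\mathrm{MW}}}
\newcommand{\HM}{\mathrm{H}_{\mathrm{M}}}
\newcommand{\HS}{\mathbf{HS}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eto}{\rightsquigarrow}
\newcommand{\xr}[1]{\xrightarrow{#1}}

\title{Motives of Stiefel varieties, orientations,\\ and the integral Milnor--Witt cohomology ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly for which motivic ring spectra the Stiefel varieties split in the way that Peng found in Milnor--Witt motivic cohomology. The criterion needs no base field. It is satisfied by every $\SL$-oriented theory, but not by symplectic cobordism. The symplectic groups split if and only if the theory is $\Sp$-orientable, and both families split if and only if the tautological special linear bundles have Thom classes.

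We also compute the integral MW-motivic cohomology ring of every Stiefel variety, in particular of $\GL_n$ and $\SL_n$.
\end{abstract}

\tableofcontents

\section{Introduction}

The cohomology of a classical group is usually computed from characteristic classes, so the answer depends on the orientations that the theory carries. In this article we make this dependence exact for the general linear groups, their Stiefel varieties and the symplectic groups.

Let $V_k(\af^n)$ be the variety of injective linear maps $\af^k\to\af^n$. Its motivic cohomology ring was computed by Williams \cite{Wil}. In \cite{Peng1}, Peng decomposed the Milnor--Witt motive of $\Sp_{2n}$ by an argument valid for all $\Sp$-oriented theories. For $V_k(\af^n)$, the same paper gives the MW-motive and the MW-motivic cohomology ring after inverting the Hopf element $\eta$, and conjectures an integral decomposition. The conjecture was proved in \cite{Peng2}. That proof rests on vanishing properties of the coefficients of MW-motivic cohomology $\HH$ over a field, and it leaves the integral ring structure open.

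Let $E$ be a commutative ring spectrum over a base $S$, and write $\ME(X)$ for the $E$-module $E\wedge\Sigma^\infty X_+$. A morphism of smooth schemes is \emph{$E$-split} if it induces a split monomorphism of these modules. Let $C$ be the cone of $\eta\colon\one(1)[1]\to\one$ and put
\[
\HS_{2j+1}:=\one\oplus C(2j)[4j-1]\oplus\one(4j+1)[8j].
\]
We consider three conditions on the tautological bundles $U$ of the Grassmannians $\Gr(r,n)$. They are made precise in Section \ref{sec:or}.
\begin{itemize}
\item[(H)] For $r=2$, the hyperbolic bundle $U\oplus U^\vee$ has a Thom class in $E$.
\item[(W)] For all $r$, the bundle $U$ has a Thom class in $E/\eta=E\wedge C$.
\item[(SL)] For all $r$, the bundle $U\oplus\det U^\vee$ has a Thom class in $E$.
\end{itemize}
Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
The inclusions $\GL_m\subset\GL_n$ are $E$-split for all odd $m$ and all $n\geq m$ if and only if $E$ satisfies \textup{(H)} and \textup{(W)}. In that case, for all $1\leq k\leq n$,
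\begin{equation}\label{eq:dec}
\ME(V_k(\af^n))\cong \ME(\afnz{n})^{\otimes e(n)}\otimes\bigotimes_{n-k<2j<n}\HS_{2j+1}\otimes \ME(\afnz{n-k+1})^{\otimes e(n-k)},
\end{equation}
where $e(t)=1$ for $t$ even and $e(t)=0$ for $t$ odd.
\end{theorem}

The splitting of the symplectic groups also has a converse, and together the two families detect special linear Thom classes.

\begin{theorem}[Theorems \ref{thm:Sp} and \ref{thm:SL}]\label{intro:SL}
The inclusions $\Sp_{2m}\subset\Sp_{2n}$ are all $E$-split if and only if $E$ admits an $\Sp$-orientation. These inclusions and those of Theorem \ref{intro:main} are all $E$-split if and only if $E$ satisfies \textup{(SL)}.
\end{theorem}

Thus \eqref{eq:dec} holds for every $\SL$-oriented theory, for instance for hermitian $K$-theory and for $\MSL$ over $\mathbb{Z}$. The cases $E=\HH[\eta^{-1}]$ and $E=\HH$ give the decompositions of \cite{Peng1} and \cite{Peng2}. An $\Sp$-orientation is not enough, since \eqref{eq:dec} fails for $\MSp$ and $\SL_5$ (Remark \ref{rem:MSp}). Note that (SL) asks only for the existence of Thom classes. We do not claim that it yields a multiplicative system of them.

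Next we turn to products. Let $K$ be an infinite perfect field of characteristic not $2$, and $V=V_k(\af^n_K)$. By \cite{Wil}, the motivic cohomology of $V$ is the graded-commutative algebra
\begin{equation}\label{eq:Wil}
R=\HM^{*,*}(K)[\rho_{n-k+1},\dots,\rho_n]/(\rho_i^2-\{-1\}\rho_{2i-1}),\qquad |\rho_i|=(2i-1,i),
\end{equation}
where $\rho_i=0$ for $i>n$. Let $\bar R$ be the algebra with the same presentation over $\mathrm{K}^{\mathrm M}_*(K)/2$, with the linear derivation $d\rho_i=(i-1)\rho_{i+1}$. Let $Z\subset R$ be the preimage of $\ker d$.

Let $\Lambda$ be the bigraded-commutative algebra over $\bigoplus_{q\in\mathbb Z}\mathrm I^q(K)$ generated by
\[
\begin{array}{lll}
\alpha & \text{of degree }(2n-1,n), & \text{if $n$ is even},\\
\beta_j & \text{of degree }(8j,4j+1), & \text{for } n-k<2j<n,\\
\gamma & \text{of degree }(2(n-k)+1,n-k+1), & \text{if $n-k$ is even}.
\end{array}
\]
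The relations say that each generator has square zero, except that $\gamma^2=[-1]\gamma$ when $k=n$.

\begin{theorem}[Theorem \ref{thm:ring}]\label{intro:ring}
There is an isomorphism of bigraded rings
\[
\HH^{*,*}(V_k(\af^n))\cong Z\times_{H(\bar R,d)}\Lambda ,
\]
where $\Lambda\to H(\bar R,d)$ is given by $\alpha\mapsto\rho_n$, $\gamma\mapsto\rho_{n-k+1}$ and $\beta_j\mapsto\rho_{2j}\rho_{2j+1}+\{-1\}\rho_{4j}$.
\end{theorem}

For Theorem \ref{intro:main} we know nothing about the coefficients of $E$, so the generators have to be constructed geometrically. We obtain them from the first two steps of a resolution of the variety of non-injective matrices. This is an algebraic form of Vassiliev's conical resolution \cite{Vas}, and the two resulting Thom spectra correspond to the first two layers of Miller's splitting \cite{Mil}. Their bottom cells are split off by dividing suitable classes by $\eta$, which is what (W) allows.

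Condition (W) is modelled on the Conner--Floyd description of $\mathrm{MSU}/\eta$ \cite{CF}, whose motivic version is due to Zolotarev \cite{Zol}. Condition (H) is a weak form of Haution's hyperbolic orientations \cite{Hau}. For $E=\HH$, the splittings of projective spaces and Grassmannians that occur in Section \ref{sec:Gr} are due to Yang \cite{Yang}. Theorem \ref{intro:ring} uses Yang's cartesian square, and our contribution there is to compute its terms and maps as rings. For the analogous problem on real Stiefel manifolds, see \cite{CMV}.

\subsection*{Notations and conventions}

As in \cite{PW}, the base $S$ is noetherian of finite dimension and has an ample family of line bundles. The spectrum $E$ is a commutative monoid in the homotopy category of $\SH(S)$.

\paragraph*{Spectra.} A \emph{twist} of $A$ is a spectrum $A(q)[p]=\Sigma^{p,q}A$, and $A\{r\}:=A(r)[2r]$. We have the triangle
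\[
\one(1)[1]\xr{\eta}\one\xr{i}C\xr{\partial}\one\{1\}.
\]
We omit $\Sigma^\infty$ and put $\bar X=\fib(X_+\to\one)$. A base point gives $X_+=\one\oplus\bar X$. We use the six operations, with localization, purity, proper base change and Atiyah duality \cite{CD}. For $X$ smooth over $S$, the functor $X_\sharp\colon\SH(X)\to\SH(S)$ is left adjoint to pullback. A virtual bundle $\xi$ on $X$ defines an invertible object $\Sph^\xi\in\SH(X)$, and $\Th_X(\xi)=X_\sharp\Sph^\xi$. Tangent bundles are denoted by $T$.

\paragraph*{$E$-morphisms.} An \emph{$E$-morphism} $A\eto B$ is a morphism $A\to E\wedge B$, or equivalently a morphism of modules $E\wedge A\to E\wedge B$. Spectra and $E$-morphisms form an additive symmetric monoidal category, in which $\ME(X)$ is the object $X_+$. The same definitions apply in $\SH(X)$. They are compatible with pullback and with $X_\sharp$. A morphism of spectra is $E$-split if it has a left inverse as an $E$-morphism. This happens exactly when the connecting map of its cone is zero as an $E$-morphism. Retractions between pointed schemes are always taken to be the sum of $\id_\one$ and a retraction of the reduced parts.

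An $E$-morphism is \emph{null over $\MGL$} if the composite $A\to E\wedge B\to\MGL\wedge E\wedge B$ is zero. For $E=\HH$, adjunction gives a monoidal functor from the category of $E$-morphisms to $\DMt$, so our decompositions also hold there.

\paragraph*{Stiefel varieties.} We embed $\GL_m$ in the upper left corner of $\GL_n$. Taking the last $k$ columns makes $\GL_n/\GL_{n-k}$ an affine bundle over $V_k(\af^n)$, and we identify the two in $\SH(S)$. The inclusion $V_{m-r}(\af^m)\subset V_{n-r}(\af^n)$ is $\psi\mapsto\psi\oplus\id$.

\section{Computations on Symplectic Groups}

This section contains the tools that pass from splittings to decompositions and to Thom classes. We apply them first to $\Sp_{2n}$.

\subsection{Recollections on Thom classes}\label{sec:or}

Let $o$ be the standard base point of $X=\Gr(r,n)$. We freely replace $X$ by the affine bundle $\GL_n/(\GL_r\times\GL_{n-r})$ over it, on which $\cO^n=U\oplus U'$. We need three standard facts.
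\begin{itemize}
\item[(T1)] There is a natural isomorphism $\Sph^{W}\cong\Sph^{W^\vee}$ for a vector bundle $W$; see \cite[\S4]{Ana}. Indeed, the quadric $\{(v,\varphi):\varphi(v)=1\}$ is an affine bundle over both $W\setminus0$ and $W^\vee\setminus 0$.
\item[(T2)] For odd $a$ we have $\Th_{\PP^1}(a\cO(1))\cong C\{a\}$. Up to units, the inclusion of a fiber is $i$ and the collapse onto a point is $\partial$. For $a=1$ this Thom space is $\PP^2$, and $\Sph^{2\cO(1)}\cong\Sph^{\cO(1)\oplus\cO(-1)}\cong\one\{2\}$ on $\PP^1$.
\item[(T3)] The maps $\Gr(r,n-1)\to\Gr(r,n)$ and $B\GL_{r-1}\to B\GL_r$ are $\MGL$-split, also after twisting by a virtual bundle. This follows from the Thom isomorphism and the oriented cohomology of Grassmannians \cite[\S6]{NSO}. The inclusion of the complement of an $S$-point in $\Gr(r,n)$ is $\MGL$-split because of the fundamental class.
\end{itemize}

An object $\cL\in\SH(X)$ is \emph{orientable} if it is $E$-isomorphic to a twist of the unit. The objects we consider are built functorially from $U$ and $\cO^n/U$, and become twists of the unit when these bundles are trivialized. We call them \emph{tautological spheres}, and we call $o^*\cL\to X_\sharp\cL$ the \emph{bottom cell}. In view of (T1), the conditions of the introduction are as follows.
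\begin{itemize}
\item[(H)] $\Sph^{2U}$ is orientable on $\Gr(2,n)$ for all $n$.
\item[(W)] For all $r\le n$ there is an $E$-morphism $\Th_{\Gr(r,n)}(U)\eto C\{r\}$ equal to $i$ on the bottom cell.
\item[(SL)] $\Sph^{U\oplus\det U}$ is orientable on $\Gr(r,n)$ for all $r\leq n$.
\end{itemize}
Pulling back along $L\mapsto L\oplus\cO$ shows that (H) makes $\Sph^{2\cO(1)}$ orientable on every $\PP^n$.

We shall often use that $\SL_n$ and $\Sp_{2n}$ of a local ring are generated by root elements. Consequently:
\begin{equation}\label{eq:elem}
\text{a morphism to $\SL_n$ or $\Sp_{2n}$ is, Zariski locally, $\af^1$-homotopic to the constant map $1$.}
\end{equation}

\begin{lemma}\label{lem:bottom}
A tautological sphere $\cL$ is orientable if and only if its bottom cell is $E$-split.
\end{lemma}
\begin{proof}
By adjunction, a splitting is an $E$-morphism $t\colon\cL\eto\one(q)[p]$ over $X$ that is invertible at $o$. We show that $t$ is invertible, which is a local question. By \eqref{eq:elem}, the inclusion of a small open $X'\subset X$ is joined to the constant map $o$ by a homotopy $h=g\cdot o$ with $g\colon X'\times\af^1\to\SL_n$. The matrix $g$ trivializes $h^*\cL$, so $h^*t$ is an element of $E^{0,0}(X'\times\af^1)=E^{0,0}(X')$. It is a unit at one end of the homotopy, hence at the other.
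\end{proof}

\subsection{A Leray--Hirsch lemma and its converse use}

\begin{lemma}\label{lem:LH}
Let $\iota\colon F\to P$ be a morphism of smooth schemes with an $E$-retraction $\rho$. Let $\pi\colon Y\to B$ and $f\colon Y\to P$ be morphisms of smooth schemes. Suppose that $B$ is covered by opens $B'$ with trivializations $Y|_{B'}\cong B'\times F$ under which $f$ is $\af^1$-homotopic to $\iota\circ\mathrm{pr}_F$. Then $(\pi,\rho f)\colon Y_+\eto(B\times F)_+$ is an $E$-isomorphism in $\SH(B)$. In particular $\ME(Y)\cong\ME(B)\otimes\ME(F)$, and $\pi$ has an $E$-section over $B$ when $F$ is pointed.
\end{lemma}
\begin{proof}
The assertion is local on $B$. Over $B'$ the morphism is adjoint to $\rho f=\rho\iota\,\mathrm{pr}_F=\mathrm{pr}_F$, so it is the identity.
\end{proof}

By \eqref{eq:elem} the lemma applies, with $f=\id$, to the fibrations
\[
\GL_m/\GL_r\to\GL_n/\GL_r\to\GL_n/\GL_m\quad(m\geq1),\qquad \Sp_{2m}\to\Sp_{2n}\to\Sp_{2n}/\Sp_{2m},
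\]
as soon as the inclusion of the fiber is $E$-split. In the first case one uses local sections of $\GL_n\to\GL_n/\GL_m$ of determinant one.

In the next lemma, either $G_r=\GL_r$ and $c=1$, or $G_r=\Sp_r$ with all indices even and $c=2$.

\begin{lemma}\label{lem:Thom}
Let $1\le r\le N$ and $n\geq N+c$, and suppose that $G_r\subset G_n$ is $E$-split. Let $x\colon (G_n)_+\eto A$ be an $E$-morphism whose restriction to $G_{r+c}$ is the last column map followed by some $x_0\colon(\afnz{r+c})_+\eto A$. Then for $X=G_N/(G_r\times G_{N-r})$ there is an $E$-morphism
\[
\Th_X(U)\{c\}[-1]\eto A
\]
whose restriction to the bottom cell is the reduced part of $x_0$.
\end{lemma}
\begin{proof}
On $X$ write $\cO^n=U\oplus\cO^c\oplus U''$, with coordinates ordered so that this is the standard decomposition at $o$. Let $Y=G(U\oplus\cO^c)\subset X\times G_n$ be the automorphism group scheme, and let $f\colon Y\to G_n$ be the projection. The quotient $B=Y/G(U)$ is an affine bundle over $(U\oplus\cO^c)\setminus0$.

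Locally on $B$, choose a section $\sigma$ of $Y\to B$ and a matrix $g\in G_n$ carrying the standard decomposition to the given one. Since $r\geq1$, both can be taken of determinant one. Then $(b,y)\mapsto\sigma(b)g(b)yg(b)^{-1}$ trivializes $Y$, with fiber $G_r$. By \eqref{eq:elem}, Lemma \ref{lem:LH} applies and gives an $E$-section $s\colon B_+\eto Y_+$. The required morphism is
\[
\Th_X(U\oplus\cO^c)[-1]\longrightarrow B_+\overset{s}{\eto}Y_+\overset{xf}{\eto}A .
\]
Over $o$, the morphism $xf$ is the projection to $B$ followed by $x_0$. Hence $xfs=x_0$ there.
\end{proof}

\subsection{Application to symplectic orientations}

\begin{theorem}\label{thm:Sp}
The inclusions $\Sp_{2m}\subset\Sp_{2n}$ are $E$-split for all $m\leq n$ if and only if $E$ admits an $\Sp$-orientation.
\end{theorem}
\begin{proof}
Sufficiency is due to Peng \cite[\S2.3]{Peng1}, and we recall the argument. Looping the Borel classes gives classes $\sigma_j\in E^{4j-1,2j}(\Sp_{2n})$, compatible with restriction. The top Borel class is, up to sign, the Euler class of the tautological bundle. Hence $\sigma_n$ is, up to a unit, pulled back from the generator on $\afnz{2n}$. Suppose that the products of distinct $\sigma_j$ with $j<n$ identify $\ME(\Sp_{2n-2})$ with a sum of twists of $\one$. These classes extend to $\Sp_{2n}$, so they define a retraction. Lemma \ref{lem:LH} then gives the same statement for $\Sp_{2n}$.

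Conversely, choose retractions $(\Sp_{2n+2})_+\eto(\Sp_{2n})_+$ and define all other retractions by composing these. Apply Lemma \ref{lem:Thom} with $r=2$ to
\[
x\colon(\Sp_{2n})_+\eto(\Sp_4)_+\to(\afnz4)_+\to\one\{4\}[-1].
\]
On each quaternionic projective space we get a class in $E^{4,2}(\Th(U))$ that restricts to the generator on the bottom cell. The construction commutes with restriction, so these classes are compatible. By the Milnor sequence they come from a normalized class in $E^{4,2}(\MSp_2)$. Such classes are in bijection with $\Sp$-orientations by \cite[Theorem 1.1]{PW}.
\end{proof}

\section[Computations on Stiefel Varieties]{Computations on Stiefel Varieties}

The aim of this section is the following theorem. Its condition (b) is the splitting of the cofiber sequences in \cite[\S3.2]{Peng1}.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\GL_m\subset\GL_n$ is $E$-split whenever $m$ is odd.
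\item[(b)] $V_{m-r}(\af^m)\subset V_{n-r}(\af^n)$ is $E$-split whenever $0\le r\leq m\leq n$ and $m$ is odd.
\item[(c)] $E$ satisfies \textup{(H)} and \textup{(W)}.
\end{enumerate}
They imply the decomposition \eqref{eq:dec} for all $1\leq k\leq n$.
\end{theorem}

Clearly (b) implies (a). In Section \ref{sec:suff} we deduce (b) and \eqref{eq:dec} from (c), and in Section \ref{sec:nec} we deduce (c) from (a).

\subsection[Division by the Hopf element]{Division by $\eta$}

In this subsection we assume (W).

\begin{lemma}\label{lem:div}
Let $A$ be compact and let $f\colon A\eto B$ be null over $\MGL$.
\begin{enumerate}
\item $f$ is divisible by $\eta$.
\item $\eta\wedge\id_C$ is zero as an $E$-morphism. Hence $C\wedge C$ is $E$-isomorphic to $C\oplus C\{1\}$.
\item If $A$ or $B$ is of the form $C\wedge A'$, then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The spectrum $\MGL$ is the filtered colimit of the spectra $M=\Th_{\Gr(r,n)}(U)\{-r\}$, and its unit is the bottom cell. By compactness, $f$ dies in $E\wedge M\wedge B$ for some $M$. Composing with the $E$-morphism $M\eto C$ of (W) gives $(i\wedge B)f=0$. So $f$ lifts through $\eta$.

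(2) The map $\eta\wedge\id_C$ vanishes on the bottom cell of $C(1)[1]$. It is therefore $\theta\partial$ for some $\theta\colon\one(2)[3]\to C$. After smashing with $\MGL$, the element $\eta$ is zero and $\partial$ is a split epimorphism, so $\theta$ is null over $\MGL$. By (1), $\theta=\eta\theta'$ as an $E$-morphism. Since $\eta$ is central and $\eta\partial=0$, we get $\theta\partial=0$.

(3) This follows from (1) and (2).
\end{proof}

\begin{lemma}\label{lem:ext}
Let $f\colon A\to B$ be an $\MGL$-split morphism of compact spectra.
\begin{enumerate}
\item Every $E$-morphism from $A$ to a twist of $C$ extends to $B$.
\item If the cone of $f$ is $E$-isomorphic to a finite sum of twists of $C$, then $f$ is $E$-split.
\item Let $z\in E^{*,*}(A)$. If $\eta z=f^*w$ for a class $w$ that is null over $\MGL$, then $z$ extends to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The connecting map of $f$ is null over $\MGL$. So the obstructions in (1) and (2) vanish by Lemma \ref{lem:div}(3). In (3), write $w=\eta w'$. The class $z-f^*w'$ is killed by $\eta$, so it equals $\partial x$ for an $E$-morphism $x$ from $A$ to a twist of $C$. Now extend $x$ by (1).
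\end{proof}

\subsection{Orientations on Grassmannians of planes}\label{sec:Gr}

We continue to assume (W).

\begin{lemma}\label{lem:P}
If $a$ and $b$ are odd, then $\Th_{\PP^b}(a\cO(1))$ is $E$-isomorphic to a sum of twists of $C$.
\end{lemma}
\begin{proof}
The case $b=1$ is (T2). By purity, the cone of $\Th_{\PP^{b-2}}(a\cO(1))\to\Th_{\PP^b}(a\cO(1))$ is $\Th_{\PP^1}((a+b-1)\cO(1))$, a twist of $C$. Conclude by induction, using (T3) and Lemma \ref{lem:ext}(2).
\end{proof}

On $\Gr(2,n)$, define the tautological sphere
\[
\cK:=\fib(\PP(U)_+\to\one)\in\SH(\Gr(2,n)).
\]
It is locally isomorphic to $\one\{1\}$, hence invertible.

\begin{lemma}\label{lem:K}
The object $\Sph^U\wedge\cK^{-1}$ is orientable.
\end{lemma}
\begin{proof}
The projection $U\setminus0\to\PP(U)$ induces a map $w\colon\Sph^U[-1]\to\cK$ on reduced parts. At $o$ it is the Hopf map. The class $c_1(\cO(1))$ restricts to an $\MGL$-isomorphism $\cK\eto\one\{1\}$, as one checks locally. It vanishes on $U\setminus 0$, where $\cO(1)$ is trivial. Hence $w$ is null over $\MGL$.

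Regard $w$ as a cohomology class of $\Gr(2,n)_\sharp(\Sph^U\wedge\cK^{-1})$. On the bottom cell it is $\eta$ times a generator. The bottom cell is $\MGL$-split, since both factors are $\MGL$-orientable. By Lemma \ref{lem:ext}(3) the generator extends, and Lemma \ref{lem:bottom} applies.
\end{proof}

\begin{lemma}\label{lem:T}
Assume \textup{(H)} as well. Then $\Sph^{-T}$ is orientable on $\Gr(2,N)$ for $N$ even.
\end{lemma}
\begin{proof}
Write $X_n=\Gr(2,n)$ for $n\leq N$. Fix an orientation of $2U^\vee$ on $X_N$, with Euler class $u\in E^{8,4}(X_N)$. We prove the following by induction on $n=2l\leq N$.
\begin{quote}
The classes $1,u,\dots,u^{l-1}$, together with finitely many $E$-morphisms to twists of $C$, define an isomorphism from $\ME(X_n)$ to the sum of their targets.
\end{quote}
This is clear for $n=2$. For $n\geq4$, let $z=\langle e_{n-1},e_n\rangle$ and $X_n^\circ=X_n\setminus z$. Consider the inclusions
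\[
X_{n-2}\subset X_{n-1}\subset X_n^\circ\subset X_n ,
\]
which are $\MGL$-split by (T3).

For any $t$, the planes containing $e_t$ form a $\PP^{t-2}\subset X_t$ with normal bundle $\cO^{t-1}/\cO(-1)$. Its complement is a vector bundle over $X_{t-1}$. Moreover $\PP^{n-2}\setminus z$ is a line bundle over $\PP^{n-3}$. So the cones of the first two inclusions are twists of $\Th_{\PP^{n-3}}(-\cO(-1))$. By (T1) and Lemma \ref{lem:P}, they are sums of twists of $C$. By Lemma \ref{lem:ext}(1), all morphisms to twists of $C$ extend along the three inclusions. Thus $1,u,\dots,u^{l-2}$, together with finitely many morphisms from $X_n$ to twists of $C$, restrict to an isomorphism on $X_n^\circ$.

The first $n-2$ coordinates give a section of $(n-2)U^\vee$ that vanishes transversally at $z$ and nowhere else. Hence $u^{l-1}$ is a unit times the collapse map $c\colon (X_n)_+\to X_n/X_n^\circ=\one\{2n-4\}$. This completes the induction.

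In particular $c$ has an $E$-section for $n=N$. Its Atiyah dual is the inclusion of the fiber over $z$ in $\Th_{X_N}(-T)$, which is therefore $E$-split. A permutation matrix moves $z$ to $o$, and Lemma \ref{lem:bottom} applies.
\end{proof}

\subsection[A cofiber sequence for Vk]{A cofiber sequence for $V_k(\af^n)$}

The next proposition takes place in $\SH(S)$ and does not involve $E$.

\begin{proposition}\label{prop:res}
Let $2\leq k\leq n$ and $V=V_k(\af^n)$. There are a morphism $\bar V[1]\to N$ and a split cofiber sequence $A_2\to N\to A_1$, where
\[
A_1=\Th_{\PP^{k-1}}((n-k)\cO(1))\{1\},\qquad A_2=\Gr(2,k)_\sharp\big(\Sph^{nU^\vee-T}\wedge\cK^{-1}\big)[-1],
\]
with the following properties.
\begin{enumerate}
\item If $k=2$, then $\bar V[1]\to N$ is an isomorphism.
\item The inclusion $V_2(\af^{n-k+2})\subset V$ extends to a morphism between these data. It is induced by $\PP^1\subset\PP^{k-1}$ on $A_1$, and it is the bottom cell on $A_2$.
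\item The restriction of $\bar V[1]\to A_1$ to $\afnz{n-k+1}\subset V$ is the bottom cell of $A_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Let $p\colon\Mat=\mathrm{Hom}(\af^k,\af^n)\to S$, and let $D=\Mat\setminus V$ be the determinantal subscheme. For $f\colon Y\to\Mat$ put $\Phi(Y)=p_\sharp f_*\one_Y$. This is contravariant in $Y$, and localization gives $\Phi(D)=\Mat/V=\bar V[1]$. If $f$ is proper and $Y$ is smooth, purity gives
\begin{equation}\label{eq:pur}
p_\sharp f_*\mathcal G\cong Y_\sharp(\Sph^{T_{\Mat}-T_Y}\wedge\mathcal G),\qquad \mathcal G\in\SH(Y).
\end{equation}
Let $\mathrm{Fl}$ be the variety of flags $L\subset U\subset\af^k$ of ranks one and two. Set
\begin{gather*}
Y_1=\{(L,\varphi):\varphi|_L=0\},\qquad Y_2=\{(U,\varphi):\varphi|_U=0\},\\
Y_{12}=\{(L\subset U,\varphi):\varphi|_U=0\}.
\end{gather*}
These are vector bundles over $\PP^{k-1}$, $\Gr(2,k)$ and $\mathrm{Fl}$, and they are proper over $D$. Define
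\[
N=\Phi(Y_1)\times_{\Phi(Y_{12})}\Phi(Y_2),\qquad A_1=\Phi(Y_1),\qquad A_2=\fib(\Phi(Y_2)\to\Phi(Y_{12})),
\]
using the homotopy pullback. We get a morphism $\Phi(D)\to N$ and a cofiber sequence $A_2\to N\to A_1$.

By \eqref{eq:pur}, $A_1=\Th_{\PP^{k-1}}(n\cO(1)-T)$, and the Euler sequence gives the stated form. The map $\pi\colon Y_{12}\to Y_2$ is the projective bundle of $U$. So $\fib(\one\to\pi_*\one)$ is dual to the cone $\cK[1]$ of $\pi_\sharp\one\to\one$. Formula \eqref{eq:pur} now gives the stated form of $A_2$.

\emph{Splitting.} The connecting map factors through $\Phi(Y_1)\to\Phi(Y_{12})$. This in turn factors through $\Phi(Y')\to\Phi(Y_{12})$, where $Y'=\{(L\subset U,\varphi):\varphi|_L=0\}$. We show that the last map is zero.

We have subbundles $Y_{12}\subset Y'\subset M:=\mathrm{Fl}\times\Mat$. By Atiyah duality, our map is obtained by applying $\mathrm{Fl}_\sharp(\Sph^{-T}\wedge-)$ to the map of pointed spaces over $\mathrm{Fl}$
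\begin{equation}\label{eq:null}
M/(M\setminus Y')\longrightarrow M/(M\setminus Y_{12}).
\end{equation}
We may pull back to the affine bundle over $\mathrm{Fl}$ on which the flag splits. There $M=Y'\oplus M'$ for a subbundle $M'$, and the source of \eqref{eq:null} is equivalent to $M'/(M'\setminus0)$. Let $s$ be the projection of $\cO^k$ along $L$ onto its complement, followed by $\cO^k\subset\cO^n$. Its kernel is exactly $L$, so $s$ is a section of $Y'$ that never meets $Y_{12}$. The homotopy $(v,t)\mapsto v+ts$ keeps $M'\setminus0$ outside $Y'$. At $t=1$ it moves all of $M'$ off $Y_{12}$. Hence \eqref{eq:null} is null.

\emph{Proof of (1).} If $k=2$, then $Y_2$ is the origin of $D$. The proper map $Y_1\to D$ is an isomorphism away from the origin, and its fiber there is $Y_{12}$. By localization and proper base change, $\Phi$ sends this square to a cartesian square.

\emph{Proof of (2) and (3).} Let $m=n-k+2$, and use a superscript $0$ for the objects attached to $V_2(\af^m)$. Write elements of $\Mat$ as block matrices
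\[
\varphi=\begin{bmatrix}a&b\\c&d\end{bmatrix}\colon\af^2\oplus\af^{k-2}\to\af^m\oplus\af^{k-2}.
\]
On the open set where $d$ is invertible, the map $\varphi\mapsto(a-bd^{-1}c;\,b,c,d)$ is an isomorphism onto $\Mat^0\times Q$, with $Q$ smooth. The map $v\mapsto(v,-d^{-1}cv)$ identifies $\ker(a-bd^{-1}c)$ with $\ker\varphi$. So over this open set the square $(D,Y_1,Y_2,Y_{12})$ is the product of $Q$ with $(D^0,Y_1^0,Y_2^0,Y^0_{12})$.

The open immersion and the point $(0,0,\id)\in Q$ therefore give a morphism of squares
\[
\Phi(-^0)\to Q_+\wedge\Phi(-^0)\to\Phi(-).
\]
On $\Phi(D)$ it is induced by $\psi\mapsto\psi\oplus\id$. Formula \eqref{eq:pur} is compatible with open restriction and with smooth products. Hence on $A_1$ and $A_2$ this morphism is induced by the embeddings $Y_1^0\subset Y_1$ and $Y_2^0\subset Y_2$. These cover $\PP^1\subset\PP^{k-1}$ and $o\in\Gr(2,k)$, which proves (2).

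The same argument with $d$ of size $k-1$, applied only to $Y_1\to D$, proves (3). In that case $Y^0_1=D^0$ is the origin of $\af^{n-k+1}$.
\end{proof}

For $k=2$ and $n=2j+1$ we find $A_1=C\{2j\}$ by (T2), and $A_2=\one\{4j+1\}[-1]$. Hence
\begin{equation}\label{eq:V2}
V_2(\af^{2j+1})_+\cong\HS_{2j+1}\quad\text{in }\SH(S).
\end{equation}
For MW-motives this was obtained in \cite[\S3.1]{Peng1} by a different method.

\subsection{The decomposition}\label{sec:suff}

Assume (H) and (W).

\begin{proposition}\label{prop:fiber}
Let $m$ be odd, $\epsilon\in\{1,2\}$, $k\geq\epsilon$ and $n-k=m-\epsilon\geq 0$. Then $F=V_\epsilon(\af^m)\subset V=V_k(\af^n)$ is $E$-split.
\end{proposition}
\begin{proof}
It suffices to prove this after increasing $n$ and $k$ by the same amount. So we may assume that $k\geq2$ and that $n$ is odd.

If $\epsilon=1$, then $n-k$ is even, and the bottom cell of $A_1$ is $E$-split by (H). The result follows from Proposition \ref{prop:res}(3).

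If $\epsilon=2$, then $k$ is even. By (T1),
\[
\Sph^{nU^\vee-T}\wedge\cK^{-1}\cong\Sph^{(n-1)U}\wedge(\Sph^U\wedge\cK^{-1})\wedge\Sph^{-T}.
\]
The three factors are orientable by (H), Lemma \ref{lem:K} and Lemma \ref{lem:T}. So the bottom cell $A_2^0\to A_2$ has an $E$-retraction. The map $A_1^0\to A_1$ is $\MGL$-split and $A_1^0$ is a twist of $C$, so it too has an $E$-retraction by Lemma \ref{lem:ext}(1). Choosing a retraction $N\to A_2$, we obtain
\[
\bar V[1]\to N\to A_2\oplus A_1\eto A_2^0\oplus A_1^0 .
\]
Restrict this to $\bar F[1]=N^0$. The first component is a retraction of $A_2^0\to N^0$, and the second is the projection $N^0\to A_1^0$. The restriction is therefore an $E$-isomorphism.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dec} and of \textup{(c)$\Rightarrow$(b)}]
Put $r=n-k$, and let $m$ be the least odd integer greater than $r$. If $m\leq n$, then Proposition \ref{prop:fiber} and Lemma \ref{lem:LH} give
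\[
\ME(\GL_n/\GL_r)\cong\ME(\GL_n/\GL_m)\otimes\ME(V_{m-r}(\af^m)).
\]
The last factor is $\ME(\afnz{r+1})$ for $r$ even, and $\HS_m$ for $r$ odd by \eqref{eq:V2}. Repeat with $m$ in place of $r$. The process ends with a point if $n$ is odd, and with $\afnz n$ if $n$ is even. This proves \eqref{eq:dec}.

The isomorphism is the cup product of one $E$-morphism for each tensor factor. Let $m'$ be odd with $r\le m'\leq n$. The retractions chosen for the factors with $m\leq m'$ restrict to retractions for $\GL_{m'}$. So the cup product of the corresponding morphisms is defined on $\GL_n/\GL_r$ and restricts to an isomorphism on $\GL_{m'}/\GL_r$. This proves (b).
\end{proof}

\subsection{Necessity of the conditions}\label{sec:nec}

\begin{proof}[Proof of \textup{(a)$\Rightarrow$(c)}]
We begin with (W). The case of even rank follows from that of odd rank by pulling back along $U\mapsto U\oplus\cO$. So let $r$ be odd and $n$ large, and consider
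\[
x\colon(\GL_n)_+\eto(\GL_{r+2})_+\to V_2(\af^{r+2})_+\to A_1[-1]=C\{r+1\}[-1].
\]
Its restriction to $\GL_{r+1}$ factors through $\afnz{r+1}$. By Proposition \ref{prop:res}(3), the reduced part of the resulting map is $i$, up to a unit. Since $\GL_r\subset\GL_n$ is $E$-split, Lemma \ref{lem:Thom} gives (W).

For (H), let $m\in\{3,5\}$ and $r=m-2$. Choose a retraction $(\GL_n)_+\eto(\GL_r)_+$ and restrict it to $\GL_m$. Lemma \ref{lem:LH} identifies $\ME(\GL_m)\to\ME(\GL_n)$ with the tensor product of $\ME(\GL_m/\GL_r)\to\ME(\GL_n/\GL_r)$ and the identity of $\ME(\GL_r)$. As $\one$ is a summand of $\ME(\GL_r)$, the inclusion $V_2(\af^m)\subset V_k(\af^{k+r})$ is $E$-split for every $k$.

Let $X=\GL_k/(\GL_2\times\GL_{k-2})$, and let $Y_m\to X$ be the scheme of injections $U\to U\oplus\cO^r$. The construction of Proposition \ref{prop:res}, for two columns, applies over $X$ to the bundle $\mathrm{Hom}(U,U\oplus\cO^r)$ and commutes with base change. By part (1) it gives a morphism in $\SH(X)$
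\[
\cL_m:=\Sph^{\mathrm{End}(U)+rU^\vee}\wedge\cK^{-1}[-2]\longrightarrow (Y_m)_+ .
\]
At $o$ this is the inclusion of the summand $A_2[-1]$ of $V_2(\af^m)_+$.

The map $Y_m\to V_k(\af^{k+r})$, $\psi\mapsto\psi\oplus\id_{U'}$, is the standard inclusion over $o$, after reordering coordinates. Compose it with the retraction onto $V_2(\af^m)$ and with a projection onto $A_2[-1]$. This splits the bottom cell of $\cL_m$. By Lemma \ref{lem:bottom}, both $\cL_3$ and $\cL_5$ are orientable. Hence so is $\cL_5\wedge\cL_3^{-1}=\Sph^{2U^\vee}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Application to special linear orientations}

\begin{theorem}\label{thm:SL}
The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ satisfies \textup{(SL)}.
\item[(b)] $E$ admits an $\Sp$-orientation and satisfies \textup{(W)}.
\item[(c)] All inclusions $\Sp_{2m}\subset\Sp_{2n}$ and $\GL_{2m+1}\subset\GL_n$ are $E$-split.
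\end{enumerate}
\end{theorem}
\begin{proof}
An $\Sp$-orientation implies (H), since $U\oplus U^\vee$ is symplectic. So (b) and (c) are equivalent by Theorems \ref{thm:Sp} and \ref{thm:main}. That (b) implies (a) is proved in the Appendix.

Assume (a). By Theorem \ref{thm:Sp} there is an $\MSp$-retraction $(\Sp_{2n})_+\to\MSp\wedge(\Sp_{2m})_+$. By compactness, this map and the identity expressing that it is a retraction are defined over a finite stage of $\MSp$. Such a stage is a twist of the Thom spectrum of $U$ on a quaternionic Grassmannian, where $\det U$ is trivial. By (SL) it maps to $E$, extending the unit. We obtain an $E$-retraction, so $E$ admits an $\Sp$-orientation by Theorem \ref{thm:Sp}.

For (W), consider the subbundle $W=U\oplus\cO(-1)$ of $\cO^{n+2}$ on $\Gr(r,n)\times\PP^1$. The zero section of $\det W^\vee$ and (SL) give
\[
\Th(U)\wedge C\{1\}\cong\Th(W)\to\Th(W\oplus\det W^\vee)\eto\one\{r+2\}.
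\]
On $o\times\PP^1$, the bundle $\det W^\vee=\cO(1)$ has a section with one transversal zero. Over $o$ the composite is therefore a unit times $\partial$. The dual of $C$ is $C\{-1\}$, and the dual of $\partial$ is $i$ up to a unit. After rescaling, the adjoint $\Th(U)\eto C\{r\}$ is the morphism required by (W).
\end{proof}

\begin{corollary}\label{cor:SL}
Let $E$ be $\SL$-oriented, and let $g$ be the number of tensor factors present in \eqref{eq:dec}. Then \eqref{eq:dec} holds, and $\ME(V_k(\af^n))$ is a sum of $2^g$ twists of $\one$ and $2^{k-1}-2^{g-1}$ twists of $C$. In particular,
\[
\ME(\SL_{2l+1})\cong\HS_{2l+1}\otimes\dots\otimes\HS_3,\qquad \ME(\SL_{2l})\cong\ME(\afnz{2l})\otimes\ME(\SL_{2l-1}).
\]
\end{corollary}
\begin{proof}
Expand \eqref{eq:dec} using Lemma \ref{lem:div}(2), and note that $\SL_n\cong\GL_n/\GL_1$.
\end{proof}

For example, over a field of characteristic not $2$, hermitian $K$-theory $\mathrm{KO}$ is $\SL$-oriented and $\mathrm{KO}\wedge C=\mathrm{KGL}$ \cite{PW,RO}. For every smooth $X$, the group $\mathrm{KO}^{*,*}(X\times V_k(\af^n))$ is thus a sum of $2^g$ shifted copies of $\mathrm{KO}^{*,*}(X)$ and $2^{k-1}-2^{g-1}$ shifted copies of $\mathrm{KGL}^{*,*}(X)$.

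\begin{remark}\label{rem:MSp}
If $\eta$ is invertible in $E$, then (W) is automatic and (H) alone is the criterion. In general (W) cannot be dropped. If $S$ has a complex point, $\mathrm M_{\MSp}(\SL_5)$ is not even abstractly a sum of twists of $\one$ and of powers of $C$. To see this, take complex realizations. The operation $Q=\Sq^2\Sq^4+\Sq^4\Sq^2$ is a derivation when the odd squares vanish. It is zero on the mod $2$ cohomology of $\MSp$ and of $C$ for degree reasons. But $Qx_3=x_9\neq0$ in $H^*(\mathrm{SU}(5);\mathbb Z/2)$.
\end{remark}

\section{Multiplicative Structures}

Now $S=\operatorname{Spec}K$, with $K$ infinite, perfect and of characteristic not $2$. We take $E=\HH$, the theory of \cite{BCDFO}, which is $\SL$-oriented. Classes of bidegrees $(p,q)$ and $(p',q')$ commute up to the factor $(-1)^{pp'}\langle-1\rangle^{qq'}$. After inverting $\eta$ this is $(-1)^{pp'+qq'}$, and this is the commutation rule in $\Lambda$.

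\subsection{Recollections on the cartesian square}

For smooth $X$, let $\Lambda(X)$ be the image of $\HH^{*,*}(X)$ in $\HH^{*,*}(X)[\eta^{-1}]$. For the point we have $\Lambda(K)=\bigoplus_q\mathrm I^q(K)$. Here $\mathrm I^q(K)$ is the $q$-th power of the fundamental ideal, placed in bidegree $(q,q)$, and $\mathrm I^q(K)=\mathrm W(K)$ for $q\leq0$.

Recall that $\HM^{*,*}(K,\mathbb Z/2)=(\mathrm K^{\mathrm M}_*(K)/2)[\tau]$. Put $\bar R(X)=\HM^{*,*}(X,\mathbb Z/2)/\tau$. By the Cartan formula and the Adem relations, $\Sq^2$ induces a derivation $d$ of square zero on $\bar R(X)$. Let $Z(X)\subset\HM^{*,*}(X,\mathbb Z)$ be the preimage of $\ker d$.

\begin{theorem}[{Yang \cite[Theorem 1.1]{Yang}}]\label{thm:Yang}
If the MW-motive of $X$ is a finite sum of twists of $\one$ and $C$, then the natural maps fit into a cartesian square
\[
\begin{array}{ccc}
\HH^{*,*}(X)&\longrightarrow&Z(X)\\
\downarrow&&\downarrow\\
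\Lambda(X)&\xr{\ \Delta\ }&H(\bar R(X),d).
\end{array}
\]
\end{theorem}

The left map is surjective, and the three maps other than $\Delta$ are multiplicative. So this is a square of rings. On $\Lambda(K)$, the map $\Delta$ is the usual one $\mathrm I^q(K)\to\mathrm K^{\mathrm M}_q(K)/2$.

For $V=V_k(\af^n)$, Williams \cite[Theorems 19 and 20]{Wil} proves \eqref{eq:Wil} and $\Sq^2\rho_i=(i-1)\rho_{i+1}$. The classes $\rho_i$ are compatible with the projections and inclusions of Stiefel varieties. Thus $Z(V)$ and $(\bar R(V),d)$ are the objects $Z$ and $(\bar R,d)$ of the introduction.

\subsection[The integral ring]{The ring $\HH^{*,*}(V_k(\af^n))$}

\begin{theorem}\label{thm:ring}
There is an isomorphism of $\Lambda(K)$-algebras $\Lambda(V)\cong\Lambda$ under which
\[
\Delta(\alpha)=\rho_n,\qquad\Delta(\beta_j)=\rho_{2j}\rho_{2j+1}+\{-1\}\rho_{4j},\qquad\Delta(\gamma)=\rho_{n-k+1}.
\]
Consequently $\HH^{*,*}(V)\cong Z\times_{H(\bar R,d)}\Lambda$ as bigraded rings.
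\end{theorem}
\begin{proof}
\emph{Generators.} Put $r=n-k$ and fix an odd integer $N>2n$. Choose the retractions of Proposition \ref{prop:fiber} for $\GL_N$, and use their restrictions to decompose $V$. Then:
\begin{itemize}
\item the summand $\one(4j+1)[8j]$ of $\HS_{2j+1}$ defines a class $\beta_j$ that comes from $\GL_N/\GL_{2j-1}$;
\item for $r$ even, the factor $\afnz{r+1}$ defines a class $\gamma$ that comes from $\GL_N/\GL_r$;
\item for $n$ even, the factor $\afnz n$ defines a class $\alpha$ pulled back from that sphere.
\end{itemize}
For $r=0$ we take the determinant as the retraction, so that $\gamma=[\det]$. Inverting $\eta$ kills every summand involving $C$. Hence the products of distinct generators form a basis of $\Lambda(V)$ over $\Lambda(K)$. The same holds for each $\GL_N/\GL_s$.

\emph{Squares.} Grade by $p-q$, so that $\Lambda(K)$ lies in degree $0$ and $\beta_j$ has degree $4j-1$. On $\GL_N/\GL_{2j-1}$, the degree of a basis element is $0$, or odd, or at least $8j+2$. The class $\beta_j^2$ has degree $8j-2$, so it is zero in $\Lambda(\GL_N/\GL_{2j-1})$.

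For even $r\geq2$, the degree of a basis element on $\GL_N/\GL_r$ is $0$, or $r$, or at least $2r+3$. The class $\gamma^2$ has degree $2r$, so it is zero in $\Lambda(\GL_N/\GL_r)$. Likewise $\alpha^2=0$ on $\afnz n$. For $r=0$ we have the relation $[t]^2=[-1][t]$ on $\mathbb G_m$ \cite{Mor}. Restricting to $V$ gives $\Lambda(V)\cong\Lambda$.

\emph{The map $\Delta$.} We use that $\HM^{p,q}(K)=0$ when $q<0$, when $p>q$, and when $q=0\neq p$. By \eqref{eq:Wil}, the image of $\gamma$ in motivic cohomology is a multiple of $\rho_{r+1}$. It restricts to a generator on $\afnz{r+1}$, so it is $\pm\rho_{r+1}$. Similarly $\alpha$ maps to $\pm\rho_n$.

On $\GL_N/\GL_{2j-1}$, the basis monomials of weight at most $4j+1$ are $1$, the $\rho_i$ with $2j\le i\leq4j+1$, and $\rho_{2j}\rho_{2j+1}$. In bidegree $(8j,4j+1)$ the coefficient of $1$ vanishes. The coefficient of $\rho_i$ lies in $\HM^{2w-1,w}(K)$ with $w=4j+1-i$, and this group is zero unless $w=1$. So $\beta_j$ maps to
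\[
a\,\rho_{2j}\rho_{2j+1}+\{u\}\rho_{4j},\qquad a\in\mathbb Z,\ u\in K^\times .
\]
On $V_2(\af^{2j+1})$ this class belongs to a basis whose other members have weight at most $2j+1$. Hence $a=\pm1$. By Theorem \ref{thm:Yang}, its reduction is a cycle for $d$. That is,
\[
0=\rho_{2j+1}^2+\{u\}\rho_{4j+1}=(\{-1\}+\{u\})\rho_{4j+1}.
\]
Since $4j+1\leq N$, we get $\{u\}=\{-1\}$ modulo $2$. Restricting to $V$ gives the formula for $\Delta(\beta_j)$.

The last assertion follows from Corollary \ref{cor:SL} and Theorem \ref{thm:Yang}.
\end{proof}

The theorem shows that the square-zero relations of the $\eta$-inverted ring acquire torsion terms integrally.

\begin{corollary}
The class $b_j=(\rho_{2j}\rho_{2j+1}+\{-1\}\rho_{4j},\,\beta_j)\in\HH^{8j,4j+1}(V)$ satisfies
\[
b_j^2=\big(\{-1\}^2\rho_{4j-1}\rho_{4j+1}+\{-1\}^3\rho_{8j-1},\ 0\big).
\]
In particular $b_1^2\neq0$ on $\SL_5$ over $\mathbb R$.
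\end{corollary}
\begin{proof}
Square each component using \eqref{eq:Wil}. The cross terms cancel because $2\{-1\}=0$.
\end{proof}

\section{Appendix}

Here we prove the implication (b)$\Rightarrow$(a) of Theorem \ref{thm:SL}. Assume that $E$ is $\Sp$-oriented and satisfies (W).

Fix a compact spectrum $A$, and let $h(B)$ be the bigraded group of $E$-morphisms from twists of $A$ to $B$. This is a homology theory that commutes with filtered colimits. Call a class \emph{negligible} if it is killed by $\eta$.

For $r\geq0$ and $a\geq1$, put
\[
X(r,a)=\Th_{B\GL_r}(\det U\oplus aU),
\]
where $B\GL_r$ is the infinite Grassmannian \cite[\S4.3]{MV}. Let $Y(r,a)$ be the Thom spectrum of the same bundle pulled back to $(B\SL_2)^{\lfloor r/2\rfloor}$. Call a class in $h(X(r,a))$ \emph{symplectic} if it comes from $Y(r,a)$. For $r\ge1$, the sphere bundle of $U$ gives a cofiber sequence
\begin{equation}\label{eq:Gys}
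X(r-1,a)\{a\}\to X(r,a)\xr{e}X(r,a+1).
\end{equation}
Its first map is $\MGL$-split and preserves symplectic classes.

\begin{lemma}\label{lem:app}
Let $r\geq1$.
\begin{enumerate}
\item Every negligible class lifts along $e$ to a negligible class.
\item If $r$ is even, every symplectic class lifts along $e$ to a symplectic class.
\item If $r$ is odd and $a$ is even, every class in $h(X(r,a))$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A negligible class extends over a twist of $C\wedge A$. The composite of this extension with the connecting map of \eqref{eq:Gys} vanishes by Lemma \ref{lem:div}(3). So the extension lifts, and its restriction to $A$ is a negligible lift.

(2) Under the symplectic Thom isomorphisms, $Y(r,a)\to Y(r,a+1)$ is a smash power of the cap product with the Borel class $b$ on $B\SL_2=\mathrm{HP}^\infty$, up to sign. By the quaternionic projective bundle theorem \cite{PWq}, the powers of $b$ identify $\ME(\mathrm{HP}^\infty)$ with $\bigoplus_{i\geq0}\one\{2i\}$. The cap product is the shift, which is a split epimorphism.

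(3) By (T1) and the $\Sp$-orientation, we may remove the summand $aU$. By Lemma \ref{lem:P}, the reduced part of $\PP^{r-1}$ is a sum of twists of $C$, so $\PP^{r-1}\subset\PP^{n-1}$ is $E$-split by Lemma \ref{lem:ext}(1). Apply Lemma \ref{lem:LH} to $\PP(U)\to\PP^{n-1}$, using \eqref{eq:elem}. It shows that $\PP(U)\to\Gr(r,n)$ has an $E$-section over $\Gr(r,n)$. Passing to the colimit, $h(\Th_{B\GL_r}(\det U))$ is a quotient of
\[
h\big(\Th_{B\GL_1\times B\GL_{r-1}}(L\otimes\det U)\big),
\]
where $L$ is the tautological line bundle. The automorphism $(t,g)\mapsto(t\det g,g)$ of $\GL_1\times\GL_{r-1}$ identifies this Thom spectrum with $\Th_{\PP^\infty}(L)\wedge(B\GL_{r-1})_+$. All its classes are negligible by Lemmas \ref{lem:P} and \ref{lem:div}(2).
\end{proof}

\begin{lemma}\label{lem:sum}
Every class $z\in h(X(r,a))$ is the sum of a symplectic class and a negligible class.
\end{lemma}
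\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By \eqref{eq:Gys} and the inductive hypothesis, the claim holds whenever $e(z)=0$.

Let $r$ be odd. If $a$ is even, use Lemma \ref{lem:app}(3). If $a$ is odd, then $e(z)$ is negligible. Subtracting a negligible lift reduces to the case $e(z)=0$.

Let $r$ be even. The class $z$ comes from some $\Gr(r,n)$. On the affine model of this Grassmannian, the surjection $\cO^n\to U$ gives a nowhere vanishing section of $nU$. Hence $e^n(z)=0$. We use a second induction, for all $a$ at once, on the least $t$ with $e^t(z)=0$. By this induction $e(z)$ is a sum of the required kind. Lift both summands by Lemma \ref{lem:app}(1) and (2), and subtract the lifts from $z$. This again reduces to the case $e(z)=0$.
\end{proof}

\begin{proof}[Proof of \textup{(b)$\Rightarrow$(a)} in Theorem \ref{thm:SL}]
By Lemmas \ref{lem:app} and \ref{lem:sum}, the map $e\colon h(X(r,1))\to h(X(r,2))$ is surjective for every $r\geq1$. So the first map of \eqref{eq:Gys} is injective on $h$ when $a=1$. By composition, the bottom cell $\one\{r+1\}\to X(r,1)$ is injective on $h$. The same then holds for the bottom cell
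\[
f\colon\one\{r+1\}\to\Th_{\Gr(r,n)}(\det U\oplus U).
\]
This is true for every compact $A$. Take $A=\fib(f)$. The canonical map $A\to\one\{r+1\}$ is killed by $f$, so it is zero as an $E$-morphism. Hence $f$ is $E$-split, and (SL) follows from Lemma \ref{lem:bottom}.
\end{proof}

\end{document}
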